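\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title[Weight modules over conformal Galilei algebras]{A short proof of the classification\\ of simple weight modules\\ over conformal Galilei algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\"u, Mazorchuk and Zhao classified the simple weight modules over conformal Galilei algebras which have a nonzero finite dimensional weight space. We give a short, self-contained proof of their classification. It rests on one linear independence lemma and uses neither twisting functors, nor the structure of simple highest weight modules, nor a classification of modules over Heisenberg algebras.
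\end{abstract}

\maketitle

\noindent{\bf 2020 Math. Subj. Class.:} 17B10, 17B81

\section{Introduction and description of results}\label{s1}

Conformal Galilei algebras arise as symmetry algebras in non-relativistic physics. In one spatial dimension they are indexed by $l\in\frac12\N$, and the first two are the Schr\"odinger algebra ($l=\frac12$) and the Takiff algebra of $\sltwo$ ($l=1$). Their simple weight modules with a nonzero finite dimensional weight space were classified by L\"u, Mazorchuk and Zhao in \cite{LMZ}. The aim of this note is a simpler proof of that result. We begin with the definitions.

We work over $\C$, write $\N$ for the positive integers, and write $U(\mathfrak a)$ for the enveloping algebra of a Lie algebra $\mathfrak a$. Fix $l\in\frac12\N$ and put $n=2l$. For odd $n$, let $\g$ be the Lie algebra with basis $e,h,f,p_0,\dots,p_n,z$, where $z$ is central and
\begin{gather*}
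[h,e]=2e,\qquad [h,f]=-2f,\qquad [e,f]=h,\\
[h,p_k]=(n-2k)p_k,\qquad [e,p_k]=kp_{k-1},\qquad [f,p_k]=(n-k)p_{k+1},\\
[p_k,p_j]=\delta_{k+j,n}(-1)^{k+l+\frac12}k!(n-k)!\,z.
\end{gather*}
For even $n$ we use the same definition with $z=0$, so that the $p_k$ commute. In the notation of \cite{LMZ}, the algebra $\g$ is $\widetilde{\g}^{(l)}$ in the first case and $\g^{(l)}$ in the second. We have $\g=\sltwo\ltimes\cH$, where the ideal $\cH$ is spanned by $z$ and the $p_k$. For an $\sltwo$-module $N$, we write $N^\g$ for its extension to $\g$ with $\cH N=0$.

The sign of the eigenvalues of $\ad h$ gives a decomposition $\g=\g_-\oplus\g_0\oplus\g_+$. The subalgebra $\g_+$ is spanned by $e$ and the $p_j$ with $j<l$. The subalgebra $\g_0$ is abelian: it is $\C h+\C z$ for odd $n$ and $\C h+\C p_l$ for even $n$. A \emph{weight module} is a module $V$ which is the sum of the eigenspaces $V_\mu$ of $h$. A \emph{highest} (\emph{lowest}) \emph{weight module} is one generated by a $\g_0$-eigenvector killed by $\g_+$ (by $\g_-$). If $z$ acts by a scalar $\dot z$, then $\dot z$ is called the \emph{central charge}.

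There is one further family of modules when $l=\frac12$. In this case $[p_0,p_1]=-z$. In $U(\cH)[z^{-1}]$ put
\begin{equation}\label{osc}
\Phi(e)=-\frac{p_0^2}{2z},\qquad \Phi(f)=\frac{p_1^2}{2z},\qquad
\Phi(h)=\frac{p_0p_1+p_1p_0}{2z}.
\end{equation}
The Leibniz rule gives first $[\Phi(s),p_k]=[s,p_k]$, and then $[\Phi(r),\Phi(s)]=[r,\Phi(s)]=\Phi([r,s])$, for $r,s\in\sltwo$. So an $\cH$-module $M$ with nonzero central charge extends to a $\g$-module $M^\g$ on which $s\in\sltwo$ acts as $\Phi(s)$. For $a\in\C$ and $\dot z\ne0$, let $D(a,\dot z)$ be the $\cH$-module $\C[\xi,\xi^{-1}]$ with
\[
p_1\xi^i=\xi^{i+1},\qquad p_0\xi^i=-\dot z(a+i)\xi^{i-1},\qquad z\xi^i=\dot z\xi^i .
\]

The classification consists of the following two statements, which are Theorems 5 and 6 of \cite{LMZ}. In both, $V$ is a simple weight $\g$-module with at least one nonzero finite dimensional weight space. As $z$ has an eigenvector in that space, $V$ has a central charge $\dot z$.

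\begin{theorem}\label{thm1}
Let $l\in\N$. Then $V$ is a highest weight module, or a lowest weight module, or $V\cong N^\g$ for a simple weight $\sltwo$-module $N$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $l\in\N-\frac12$.
\begin{enumerate}[$($i$)$]
\item\label{thm2.1} If $\dot z=0$, then $V\cong N^\g$ for a simple weight $\sltwo$-module $N$.
\item\label{thm2.2} If $\dot z\ne0$, then either $V$ is a highest or a lowest weight module, or $l=\frac12$ and $V\cong D(a,\dot z)^\g\otimes N^\g$, where $a\in\C\setminus\Z$ and $N$ is a simple finite dimensional $\sltwo$-module.
\end{enumerate}
\end{theorem}

Let us recall the earlier approaches. The case $l=\frac12$ is due to Dubsky \cite{D}, who built on work of Wu and Zhu \cite{WZ} and on Mathieu's twisting functors \cite{Mt}. For general $l$ and zero central charge, the proof in \cite{LMZ} localizes at $f$, twists the module, finds a simple submodule by a finite length theorem of Mathieu, and appeals to a description of simple highest weight modules. For nonzero central charge it classifies graded modules over Heisenberg algebras by induction on $l$, and transfers the answer to $\g$ by oscillator representations and a tensor product theorem. Later, Bavula and Lu \cite{BL1,BL2} classified all simple weight modules for $l=1$ and $l=\frac12$, and Lau \cite{La} classified those with finite multiplicities over current algebras, which include the case $l=1$.

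The proof given here asks only whether $p_0$ and $p_n$ act injectively. If one of them does not, then $V$ is a highest or a lowest weight module, or $\cH V=0$. If both do, then $l=\frac12$ and $\dot z\neq0$, and $N$ is found as an eigenspace of $p_1p_0$. Beyond linear algebra we use only the Poincar\'e--Birkhoff--Witt theorem and the fact that a Verma module has a unique simple quotient.

The main tool is Lemma~\ref{key}. It is based on the identity behind the Kleinecke--Shirokov theorem \cite{K}. Dubsky used the same independence argument for the pair $p_0,p_1$ in the Schr\"odinger algebra with $\dot z\ne0$, see \cite[Section~5]{D}. Lowering the degree in $f$ by $p_{l-1}$, and choosing the first injective $p_k$, both occur in \cite[Section~3]{LMZ}. Lemma~\ref{std} is standard, compare \cite{Fe,D,LMZ}. The simplification comes from applying the independence argument inside $V$ to pairs whose commutator is merely injective. In particular, the sequence $(\ad f)^j(p_0p_n-c)$ in Subsection~\ref{s2.2} replaces the whole twisting argument.

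Both theorems are proved in Section~\ref{s2}. Section~\ref{s3} is a complement, not used in the proof, which derives the general oscillator homomorphism of \cite{LMZ} in a few lines.

\section{Classification of simple weight modules}\label{s2}

Throughout this section, $V$ is a simple weight $\g$-module and $0<\dim V_\lambda<\infty$. By simplicity, all weights of $V$ lie in $\lambda+\Z$, and in $\lambda+2\Z$ if $n$ is even. We regard elements of $U(\g)$ as operators on $V$. An operator has \emph{degree} $m\in\Z$ if it maps each $V_\mu$ to $V_{\mu+m}$.

The assignment
\[
e\leftrightarrow f,\qquad h\mapsto-h,\qquad p_k\mapsto p_{n-k},\qquad z\mapsto-z
\]
is an automorphism of $\g$. It interchanges $p_0$ with $p_n$, and highest with lowest weight modules. We refer to it as \emph{the symmetry}.

\subsection{Preliminary results}\label{s2.1}

\begin{lemma}\label{std}
\leavevmode
\begin{enumerate}[$($i$)$]
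\item\label{std.1} Each of $e,f,p_0,\dots,p_n$ is either injective or locally nilpotent on $V$.
\item\label{std.2} If none of the operators $e$ and $p_j$, $j<l$, is injective, then $V$ is a highest weight module.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be one of the elements in claim \eqref{std.1}. Then $\ad s$ is nilpotent on $\g$. The formula $s^mu=\sum_i\binom mi(\ad s)^i(u)s^{m-i}$, for $u\in\g$, shows that the vectors killed by a power of $s$ form a submodule. This proves claim \eqref{std.1}.

In claim \eqref{std.2}, the algebra $\g_+$ therefore has a basis which acts locally nilpotently. By the Poincar\'e--Birkhoff--Witt theorem, the $(\g_0\oplus\g_+)$-module $U(\g_+)V_\lambda$ is finite dimensional. Its top weight space is killed by $\g_+$ and contains an eigenvector of the abelian algebra $\g_0$. This vector generates $V$.
\end{proof}

Let $x,y$ be operators on $V$ such that $[x,y]$ commutes with $x$, and let $xw=0$. Then, for all $i\ge0$,
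\begin{equation}\label{KS}
x^iy^iw=i!\,[x,y]^iw\qquad\text{and}\qquad x^{i+1}y^iw=0 .
\end{equation}
Indeed, $xw=0$ gives $x^iy^iw=(\ad x)^i(y^i)w$. Since $(\ad x)^2y=0$, the Leibniz rule gives $(\ad x)^i(y^i)=i!\,[x,y]^i$. The second formula follows from the first.

\begin{lemma}\label{key}
Let $x,y$ be operators on $V$ such that $y$ has degree $-d<0$, and $[x,y]$ is injective and commutes with $x$. Let $K\subset\ker x$ be a subspace containing a nonzero vector with weight in $\lambda+d\Z$. Then no operator of positive degree which preserves $K$ is injective.
\end{lemma}

\begin{proof}
Suppose that $s$ is injective, has positive degree and preserves $K$. Applying powers of $s^d$ to the given vector, we get nonzero vectors $w_i\in K\cap V_{\lambda+di}$ for infinitely many $i\ge0$. By \eqref{KS}, the vector $y^iw_i\in V_\lambda$ is killed by $x^{i+1}$ but not by $x^i$. Hence these vectors are linearly independent, which contradicts $\dim V_\lambda<\infty$.
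\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}(i)}\label{s2.2}

Here $z$ acts as zero, so the operators $p_j$ commute. Assume that $\cH V\ne0$. We must show that $n$ is even and that $V$ is a highest or a lowest weight module.

The non-injective $p_j$ commute and are locally nilpotent, so their common kernel is nonzero. The common kernel of all the $p_j$ is a proper submodule, hence zero. Therefore some $p_k$ is injective, and we take the least such $k$.

Every nonzero subspace $K$ stable under $h$ and $p_k$ contains a nonzero vector with weight in $\lambda+2\Z$. This is automatic for even $n$, and for odd $n$ it holds because the injective operator $p_k$ has odd degree. So such a $K$ satisfies the weight condition of Lemma~\ref{key} for $y=f$.

\smallskip
\emph{Case 1: $p_0$ or $p_n$ is not injective.} By the symmetry we may assume that $p_0$ is not injective, that is, $k\ge1$. The nonzero subspace
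\[
K=\ker p_0\cap\dots\cap\ker p_{k-1}
\]
is stable under $h$ and $\cH$. It is also stable under $e$, since $[e,p_j]=jp_{j-1}$. Apply Lemma~\ref{key} with $x=p_{k-1}$ and $y=f$, for which $[x,y]=-(n-k+1)p_k$. It shows that none of $e$ and $p_j$, $j<l$, is injective. By Lemma~\ref{std}, $V$ is a highest weight module.

Suppose that $n$ is odd, and let $N$ be the simple $\sltwo$-module with the same highest weight as $V$. As $\g_0=\C h+\C z$, the modules $V$ and $N^\g$ are simple quotients of the same Verma module. Hence $V\cong N^\g$, contrary to $\cH V\ne0$. So $n$ is even.

\smallskip
\emph{Case 2: $p_0$ and $p_n$ are injective.} Let $c$ be an eigenvalue of $p_0p_n$ on $V_\lambda$, and put
\[
x_j=(\ad f)^j(p_0p_n-c),\qquad j=0,1,\dots,n .
\]
The operator $x_j$ has degree $-2j$ and lies in the commutative algebra generated by $p_0,\dots,p_n$. Now $x_0$ is not injective, while $x_n=n!\,p_n^2$ is. So for some $j$ the operator $x_j$ is not injective and $[x_j,f]=-x_{j+1}$ is injective. The nonzero subspace $K=\ker x_j$ is stable under $h$ and $\cH$. By Lemma~\ref{key} with $x=x_j$ and $y=f$, the operator $p_0$ is not injective. Hence this case does not occur. \qed

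\subsection{Proof of Theorem \ref{thm2}(ii)}\label{s2.3}

Now $n$ is odd and each $[p_j,p_{n-j}]$ acts as a nonzero scalar. Put $t=p_np_0$, an operator of degree zero.

\smallskip
\emph{Case 1: $p_0$ or $p_n$ is not injective.} By the symmetry and Lemma~\ref{std}, we may assume that $p_0$ is locally nilpotent. The subspace $K=\ker p_0$ is stable under $\g_+$, because $[\g_+,p_0]=0$. For $0\ne v\in V_\lambda$, the last nonzero vector among $v,p_0v,p_0^2v,\dots$ lies in $K$ and has weight in $\lambda+n\Z$. Lemma~\ref{key} with $x=p_0$ and $y=p_n$, followed by Lemma~\ref{std}, shows that $V$ is a highest weight module.

\smallskip
\emph{Case 2: $p_0$ and $p_n$ are injective and $n\ge3$.} The operator $u=p_0^{n-2}p_{n-1}^{n}$ has degree zero and satisfies $[t,u]=cu$, where $c=(n-2)[p_n,p_0]$ is a nonzero scalar. So $u$ maps the generalized $\alpha$-eigenspace of $t$ in $V_\lambda$ to the generalized $(\alpha+c)$-eigenspace, and is therefore nilpotent on $V_\lambda$. As $p_0$ is injective, $p_{n-1}$ is not. By the symmetry, neither is $p_1$.

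Take $0\ne w\in\ker p_1$. Formula \eqref{KS} with $x=p_1$ and $y=p_{n-1}$ gives $p_{n-1}^iw\ne0$ for all $i$. Thus $p_{n-1}$ is neither injective nor locally nilpotent, contrary to Lemma~\ref{std}. Hence this case does not occur.

\smallskip
\emph{Case 3: $p_0$ and $p_n$ are injective and $n=1$.} Since $p_0$ and $p_1$ have degrees $1$ and $-1$, all the spaces $V_{\lambda+i}$ have the same finite dimension, and $p_1$ is bijective. Write an eigenvalue of $t$ on $V_\lambda$ as $-\dot za$, and let $N$ be the kernel of $t+\dot za$ on the whole of $V$. From $[t,p_1]=-\dot zp_1$ and $p_0=p_1^{-1}t$ we get, for $w\in N$ and $i\in\Z$,
\begin{equation}\label{dense}
t\,p_1^iw=-\dot z(a+i)p_1^iw,\qquad p_0\,p_1^iw=-\dot z(a+i)p_1^{i-1}w .
\end{equation}
In particular $a\notin\Z$, because $p_0$ is injective.

For $s\in\sltwo$, the operator $s'=s-\Phi(s)$ commutes with $\cH$, and hence with $t$ and $\Phi(\sltwo)$. It follows that $[r',s']=[r,s]-[\Phi(r),\Phi(s)]=[r,s]'$, so $s\mapsto s'$ makes $N$ an $\sltwo$-module. By \eqref{dense} and the equality $sp_1^iw=\Phi(s)p_1^iw+p_1^is'w$, the map
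\[
D(a,\dot z)^\g\otimes N^\g\longrightarrow V,\qquad \xi^i\otimes w\longmapsto p_1^iw,
\]
is a homomorphism of $\g$-modules. It is injective, since $p_1$ is bijective and the spaces $p_1^iN$ belong to distinct eigenvalues of $t$. As $V$ is simple, the map is an isomorphism and $N$ is simple.

Finally, $t$ has degree zero, so $N=\bigoplus_i(N\cap V_{\lambda+i})$. Hence $V_\lambda=\bigoplus_ip_1^i(N\cap V_{\lambda+i})$, and $\dim N=\dim V_\lambda<\infty$. \qed

\subsection{All listed modules occur}\label{s2.4}

Highest and lowest weight modules have finite dimensional weight spaces, and so do simple weight $\sltwo$-modules. Consider $D(a,\dot z)^\g\otimes N^\g$ as in Theorem~\ref{thm2}. Since $h\xi^i=-(a+i+\frac12)\xi^i$, its nonzero weight spaces have dimension $\dim N$. A submodule is stable under $p_1p_0$, so it has the form $\bigoplus_i\xi^i\otimes N_i$. The action of $p_0$ and $p_1$ forces all the $N_i$ to coincide. They are $\sltwo$-submodules of $N$, because $s-\Phi(s)$ acts as $1\otimes s$. So the module is simple.

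\section{Oscillator representations}\label{s3}

The proof above needs only the three elements \eqref{osc}. Their analogue for all odd $n$ is \cite[Theorem~1(i)]{LMZ}, which is proved there by a long computation. We record how it follows from the classical realization of the symplectic Lie algebra by quadratic elements of the Weyl algebra (see, e.g., \cite{H}).

Let $n$ be odd. In $A=U(\cH)[z^{-1}]$ put
\[
q_k=\frac{(-1)^{k+l-\frac12}}{k!(n-k)!\,z}\,p_{n-k},\qquad\text{so that}\qquad [q_k,p_j]=\delta_{kj}.
\]

\begin{proposition}\label{prop}
There is a unique algebra homomorphism $\Phi\colon U(\g)\to A$ which is the identity on $U(\cH)$. For $s\in\sltwo$ it is given by
\[
\Phi(s)=\frac12\sum_{k=0}^n[s,p_k]\,q_k .
\]
\end{proposition}

\begin{proof}
For $p$ in the span of the $p_j$ we have $p=\sum_k[q_k,p]p_k=\sum_k[p,p_k]q_k$. The Jacobi identity gives $[[s,p_k],p]=[[s,p],p_k]$. Therefore
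\[
[\Phi(s),p]=\frac12\sum_k[s,p_k][q_k,p]+\frac12\sum_k[[s,p],p_k]q_k=[s,p].
\]
The tensor $\sum_kp_k\otimes q_k$ is $\sltwo$-invariant, being formed from dual bases for an invariant pairing. Hence $[\Phi(r),\Phi(s)]=[r,\Phi(s)]=\Phi([r,s])$, which proves existence. Two such homomorphisms differ on $\sltwo$ by central elements of $A$, so they agree on $[\sltwo,\sltwo]=\sltwo$.
\end{proof}

These are the elements $E,F,H$ of \cite{LMZ}. In the sums defining $E$ and $F$ there, averaging the terms with indices $k$ and $n+1-k$ replaces the factor $l-k$ by $-\frac12$, and yields $\Phi(e)$ and $\Phi(f)$. Pairing the indices $k$ and $n-k$ in $\Phi(h)$ gives
\[
\Phi(h)=\sum_{k<l}(l-k)(p_kq_k+q_kp_k)
=2\sum_{k<l}(l-k)q_kp_k-\tfrac12\left(l+\tfrac12\right)^2=H .
\]

\end{document}
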